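# Tail probabilities for self-normalized partial sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tails of studentized sums, and of Hotelling's statistic, for iid sequences with an arbitrary distribution. If $T_n$ is the self-normalized sum and $I=n\lambda(x^2/n)$ is its Chernoff exponent, then
$$
\big|\log \mathbb P(T_n\ge x)+I\big|\le c\,\big(\log(2+I)+I/x^2\big),\qquad 1\le x<\sqrt n .
$$
The constant depends only on the dimension, and both remainder terms are of optimal order. This yields the universal moderate deviation theorem sought by Jing, Shao and Zhou, who proved it in the centered Feller class. We also find the constant in the self-normalized law of the iterated logarithm for every distribution. For mixing regularly varying time series we show that studentized block sums have the Gaussian-type tails of the iid case, also in the presence of long extremal clusters.

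*MSC2020 subject classifications:* Primary 60F10; Secondary 60F15, 60G70, 62E20.

## 1. Introduction

A sum of heavy-tailed observations often acquires light tails when it is divided by the Euclidean norm of the sample. Much of the robustness of studentized statistics rests on this effect. In this paper we quantify it without any assumption on the distribution of the observations. For background we refer to de la Peña et al. [6].

### 1.1. Limits of self-normalized sums

Consider a real-valued stationary sequence $(X_t)$ with generic element $X$, and write
$$
S_n=\sum_{t=1}^nX_t,\qquad \gamma_{n,2}=\Big(\sum_{t=1}^nX_t^2\Big)^{1/2}.
$$
For iid sequences attracted to a stable law, the limits of $S_n/\gamma_{n,2}$ were studied by Logan et al. [20]. The converse problem was solved by Giné et al. [10] and Chistyakov and Götze [4].

Matsui, Mikosch and Wintenberger [21, 22] treat regularly varying time series and ask how light the tails of the limit ratios are. They prove that all moments are finite for linear processes, affine stochastic recurrence equations and GARCH(1,1) processes. They also show that extremal clusters can make moments infinite.

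These results concern limit laws. We are interested in the tails of the statistic itself, for each $n$ and whether or not a limit law exists.

### 1.2. Large and moderate deviations

Let $(X_t)$ be iid and define
$$
\lambda(\rho)=\inf_{b\ge0}\,\sup_{t\ge0}\Big\{t\rho-\log\mathbb E\big[e^{t(2bX-b^2X^2)}\big]\Big\},\qquad 0<\rho<1 .
$$
The relation of interest is
$$
\log\mathbb P(S_n/\gamma_{n,2}\ge x_n)\sim-n\lambda(x_n^2/n),\qquad n\to\infty. \tag{1.1}
$$
Shao [23] found the logarithmic asymptotics for $x_n$ proportional to $\sqrt n$ without moment conditions. Borovkov [1] gave exact asymptotics in that range under regularity assumptions. For $x_n\to\infty$ with $x_n=o(\sqrt n)$, Shao treated the domains of attraction of the normal and stable laws. Related results for random vectors are due to Dembo and Shao [7, 8].

Jing, Shao and Zhou [16] set out to find a moderate deviation theorem valid for all distributions. They proved (1.1) for $x_n\to\infty$, $x_n=o(\sqrt n)$, assuming, besides mild non-degeneracy, that $X$ is in the *centered Feller class*:
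$$
\limsup_{u\to\infty}\frac{u^2\,\mathbb P(|X|>u)+u\,\big|\mathbb E[X\mathbf 1(|X|\le u)]\big|}{\mathbb E[X^2\mathbf 1(|X|\le u)]}<\infty .
$$
This is the work closest to ours. Its condition excludes slowly varying tails, unbalanced tails of index one, and many irregular distributions. If moments of order larger than two exist, much finer Gaussian approximations hold in shorter ranges. See Jing et al. [15] and, for random vectors, the recent papers [17, 19].

### 1.3. The binomial benchmark

A simple case shows what accuracy is possible uniformly over all distributions. Let $\mathbb P(X=1)=\pi=1-\mathbb P(X=0)$. Then $(S_n/\gamma_{n,2})^2=S_n$ is binomial, and
$$
\lambda(\rho)=\rho\log\frac\rho\pi+(1-\rho)\log\frac{1-\rho}{1-\pi},\qquad \rho>\pi .
$$
Put $I=n\lambda(y/n)$ and consider the error $\log\mathbb P(S_n\ge y)+I$.

- If $\pi=1/2$, $y=3n/4$ and $n\to\infty$, the error is $-\frac12\log I+O(1)$, by Stirling's formula.
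- Fix $n$ and a half-integer $y\in(1,n)$, and let $\pi\downarrow0$. The probability is of order $\pi^{y+1/2}$, while $I\sim y\log(1/\pi)$. The error is therefore equivalent to $-I/(2y)$.

Thus a universal estimate must allow for remainders of the orders $\log I$ and $I/y$.

### 1.4. Goals of this paper

We show that no distribution behaves worse than this benchmark. Section 2 introduces the statistic in $\mathbb R^d$ and its rate function. The main result is Theorem 3.1 in Section 3. It implies (1.1) whenever $x_n\to\infty$, $x_n<\sqrt n$ and the probability tends to zero, even if the distribution changes with $n$. The last condition cannot be omitted.

Section 4 gives the law of the iterated logarithm with its exact constant for every distribution. In Section 5 we use the uniformity of Theorem 3.1 to treat block sums of regularly varying time series. We consider only the $\ell^2$-modulus throughout.

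## 2. Preliminaries

In Sections 2–4, $(\mathbf X_i)$ is an iid $\mathbb R^d$-valued sequence with generic element $\mathbf X$, distribution $F$ and partial sums $\mathbf S_n$. The letter $c$ denotes positive constants that depend at most on $d$ and may change from line to line.

### 2.1. The statistic

Fix a polyhedral convex cone $K\subset\mathbb R^d$. With the convention $0/0=0$, define
$$
T_n=\sup_{\theta\in K}\frac{\theta^\top\mathbf S_n}{\big(\sum_{i=1}^n(\theta^\top\mathbf X_i)^2\big)^{1/2}}\in[0,\sqrt n].
$$
For $d=1$ and $K=[0,\infty)$ this is the positive part of $S_n/\gamma_{n,2}$. For $K=\mathbb R^d$, Hotelling's statistic equals $(n-1)T_n^2/(n-T_n^2)$ whenever the sample covariance matrix is invertible.

As in Shao [23], we use a variational formula. Optimizing over the length of $\theta$ gives
$$
T_n^2=\max_{\theta\in K}H_n(\theta),\qquad H_n(\theta)=\sum_{i=1}^nh(\theta^\top\mathbf X_i),\qquad h(u)=2u-u^2=1-(1-u)^2. \tag{2.1}
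$$
The maximum is attained because linear images of polyhedra are closed. We assume that $\mathbb P(\theta^\top\mathbf X>0)>0$ for some $\theta\in K$. Otherwise $T_n=0$ a.s.

### 2.2. The rate function

For $0<\rho<1$ let
$$
\lambda_\theta(\rho)=\sup_{t\ge0}\Big\{t\rho-\log\mathbb E\big[e^{th(\theta^\top\mathbf X)}\big]\Big\},\qquad \lambda(\rho)=\inf_{\theta\in K}\lambda_\theta(\rho).
$$
The function $\lambda$ is non-negative and non-decreasing. It is finite, since $\lambda_\theta(\rho)\le-\log\mathbb P(h(\theta^\top\mathbf X)\ge\rho)$ and we can choose $\theta$ such that $1$ is in the support of $\theta^\top\mathbf X$. Chernoff's inequality reads
$$
\mathbb P(H_n(\theta)\ge n\rho)\le e^{-n\lambda_\theta(\rho)}. \tag{2.2}
$$

Write $D(Q|F)$ for relative entropy and abbreviate $h=h(\theta^\top\mathbf X)$. We have the standard duality
$$
\lambda_\theta(\rho)=\inf\{D(Q|F):\ \mathbb E_Q[h]\ge\rho\}, \tag{2.3}
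$$
and the infimum is attained if it is finite. Indeed, "$\le$" follows from Jensen's inequality. For equality take $Q=F$ if $\mathbb E[h]\ge\rho$. If $\mathbb E[h]<\rho<\operatorname{ess\,sup}h$, take the exponential tilt $dQ\propto e^{th}dF$, with $t>0$ chosen such that $\mathbb E_Q[h]=\rho$. If $\rho=\operatorname{ess\,sup}h$ is an atom of $h$, condition on this atom. In all other cases $\lambda_\theta(\rho)=\infty$.

### 2.3. Two inequalities

Feige [9] proved that independent non-negative random variables with $\mathbb E[Y_i]\le1$ satisfy
$$
\mathbb P(Y_1+\dots+Y_n<n+1)\ge1/13. \tag{2.4}
$$
We also need the following elementary bounds for $\chi(u)=e^{-u}-1+u$:
$$
u^2\le e\,\chi(u)\quad(u\le1),\qquad u\le e\,\chi(u)\quad(u\ge1). \tag{2.5}
$$

## 3. A universal tail estimate for $T_n$

**Theorem 3.1.** *There is a constant $c$, depending only on $d$, with the following property. For every distribution $F$ and all $1\le y<n$, the quantity $I=n\lambda(y/n)$ satisfies*
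$$
\big|\log\mathbb P(T_n^2\ge y)+I\big|\le c\,\big(\log(2+I)+I/y\big). \tag{3.1}
$$
*Moreover, there is a deterministic $\theta\in K$ such that*
$$
\log\mathbb P(H_n(\theta)\ge y)\ge-I-c\,\big(\log(2+I)+I/y\big). \tag{3.2}
$$

We first prove an upper and a lower bound in which $n$ and $y$ are shifted by bounded amounts. We then show that $\lambda$ is regular enough, uniformly in $F$, for these shifts to be removed.

### The upper bound

The difficulty is that (2.1) involves infinitely many $\theta$, and $F$ provides no scale on which to discretize them. We let $d+1$ extreme observations fix a coordinate system. Their contribution to the sum of squares then compensates for the discretization error. The selection rule is the column pivoting of Businger and Golub [2]. The count in Step 4 follows the random sampling idea of Clarkson and Shor [5].

**Lemma 3.2.** *Let $k=d+1$, $k<y<n$ and $J=(n-k)\,\lambda\big(\frac{y-k}{n-k}\big)$. Then*
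$$
\mathbb P(T_n^2\ge y)\le(2+J)^ce^{-J}.
$$

*Proof.* Put $Z_i=(1,\mathbf X_i)\in\mathbb R^k$, $\Phi=\{(1,-\theta):\theta\in K\}$ and $N=n-k$. By (2.1), the event $\{T_n^2\ge y\}$ is
$$
\min_{\phi\in\Phi}\sum_{i=1}^n(\phi^\top Z_i)^2\le n-y. \tag{3.3}
$$
By (2.2),
$$
\mathbb P\Big(\sum_{i=1}^N(\phi^\top Z_i)^2\le n-y\Big)\le e^{-J}\qquad\text{for every }\phi\in\Phi. \tag{3.4}
$$

*Step 1. Pivots.* Attach independent uniform marks $U_i$ to the $Z_i$. They serve only to break ties. From a sample of at least $k$ marked points select the *pivots* $p_j=(z_j,u_j)$, $j=1,\dots,k$, one after another. Writing $L_0=\{0\}$ and $L_j=\operatorname{span}(z_1,\dots,z_j)$, let $p_j$ be the unselected point $(z,u)$ for which the pair $(\operatorname{dist}(z,L_{j-1}),u)$ is lexicographically largest.

Call $p=(p_1,\dots,p_k)$ *admissible* if it is its own pivot sequence. Let $E(p)$ be the set of all $(z,u)$ such that, lexicographically,
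$$
(\operatorname{dist}(z,L_{j-1}),u)<(\operatorname{dist}(z_j,L_{j-1}),u_j),\qquad j=1,\dots,k .
$$
A $k$-tuple $p$ from a sample is its pivot sequence if and only if $p$ is admissible and all other points lie in $E(p)$. Let $w(p)=\mathbb P((Z_1,U_1)\in E(p))$. Let $\nu$ be the law of $k$ independent marked points, restricted to the admissible tuples. By exchangeability, with $(m)_k=m(m-1)\cdots(m-k+1)$,
$$
(m)_k\int w(p)^{m-k}\,\nu(dp)=1,\qquad m\ge k, \tag{3.5}
$$
and
$$
\mathbb P(T_n^2\ge y)=(n)_k\int\pi(p)\,\nu(dp). \tag{3.6}
$$
Here $\pi(p)$ is the probability that $N$ independent marked points all lie in $E(p)$ and, together with $p$, satisfy (3.3). Steps 2 and 3 show that
$$
\pi(p)\le(2+J)^ce^{-J}. \tag{3.7}
$$

*Step 2. Coordinates.* Fix an admissible $p$ and let $q=\dim L_k\ge1$. The numbers $b_j=\operatorname{dist}(z_j,L_{j-1})$ are non-increasing, so $z_1,\dots,z_q$ is a basis of $L_k$. Every $(z,u)\in E(p)$ has $z\in L_q$. This is trivial for $q=k$, and otherwise it follows from $b_{q+1}=0$.

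Write $z=\sum_{j\le q}v_jz_j$, and let $e_1,\dots,e_q$ be the Gram–Schmidt orthonormalization of $z_1,\dots,z_q$. Then $e_j^\top z_j=b_j$ and $e_j^\top z_i=0$ for $i<j$. The selection rule gives $|e_j^\top z|\le b_j$ and $|e_j^\top z_i|\le b_j$ for $i>j$. Hence $|v_j|\le1+\sum_{i>j}|v_i|$, and so $|v|\le2^k$.

For $i\le N$ let $V_i\in\mathbb R^q$ be the coordinate vector of $Z_i$ if $(Z_i,U_i)\in E(p)$, and let $V_i=0$ otherwise. These vectors are iid and bounded by $2^k$. Define
$$
M=\mathrm{Id}+\sum_{i=1}^NV_iV_i^\top,\qquad G=\mathbb E[M],\qquad \mathcal A=\{(\phi^\top z_j)_{j\le q}:\phi\in\Phi\}.
$$
The set $\mathcal A$ is closed and convex. On the event defining $\pi(p)$ we have
$$
\min_{a\in\mathcal A}a^\top Ma\le n-y. \tag{3.8}
$$

Since $G\succeq\mathrm{Id}$, the $(j,l)$ entry of $G^{-1/2}(M-G)$ is a sum of independent centered variables bounded by $2\cdot4^k$. Its variance is at most
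$$
4^k\big(G^{-1/2}(G-\mathrm{Id})G^{-1/2}\big)_{jj}\le4^k .
$$
Let $\|\cdot\|$ denote the Frobenius norm. By Bernstein's inequality there is $r=c(2+J)$ such that $\mathbb P(M\notin\mathcal M)\le e^{-J}$, where
$$
\mathcal M=\{M'\succeq\mathrm{Id}:\ \|G^{-1/2}(M'-G)\|\le r\}.
$$

*Step 3. Discretization.* By a volume comparison, $\mathcal M$ contains a deterministic $(1+r)^{-1}$-net $\mathcal N$ for the distance $\|G^{-1/2}(M'-M'')\|$, with
$$
\#\mathcal N\le(1+2r(1+r))^{k^2}.
$$
For each $M'\in\mathcal N$ let $a'$ minimize $a^\top M'a$ over $\mathcal A$, and fix a corresponding $\phi'\in\Phi$.

Suppose that $M\in\mathcal M$, and write $|v|_M^2=v^\top Mv$ and $|v|_G^2=v^\top Gv$. Since $|v|\le|v|_M$, we have $|v|_G^2\le|v|_M^2+r|v|_G|v|_M$. Hence $|v|_G\le(1+r)|v|_M$ for every $v$.

Choose $M'\in\mathcal N$ within distance $(1+r)^{-1}$ of $M$. For $a\in\mathcal A$ and $v=a-a'$, the optimality of $a'$ gives $v^\top M'a'\ge0$. Consequently
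$$
v^\top Ma'\ge v^\top(M-M')a'\ge-\frac{|v|_G|a'|}{1+r}\ge-|v|_M|a'|,
$$
and therefore
$$
a^\top Ma\ge a'^\top Ma'-2|v|_M|a'|+|v|_M^2\ge a'^\top Ma'-|a'|^2=\sum_{i=1}^N(a'^\top V_i)^2 .
$$
If all $N$ points lie in $E(p)$, the last sum equals $\sum_{i\le N}(\phi'^\top Z_i)^2$. Then (3.8) implies the event in (3.4) for one of the $\#\mathcal N$ deterministic vectors $\phi'$. Thus $\pi(p)\le(1+\#\mathcal N)e^{-J}$, which proves (3.7).

*Step 4. Counting the pivots.* Put $\delta=1/(2+J)$. We have $\pi(p)\le w(p)^N$. Together with (3.7) this gives
$$
\pi(p)=\pi(p)^\delta\,\pi(p)^{1-\delta}\le w(p)^{\lfloor\delta N\rfloor}(2+J)^ce^{1-J}.
$$
Insert this into (3.6) and use (3.5) with $m=k+\lfloor\delta N\rfloor$. Since
$$
\frac{(n)_k}{(m)_k}=\prod_{j=1}^k\frac{N+j}{\lfloor\delta N\rfloor+j}\le(2/\delta)^k,
$$
the lemma follows. ∎

### The lower bound

Here we use the classical exponential change of measure. Distribution-free lower-tail estimates of this kind for sums of non-negative variables go back to Jain and Pruitt [14].

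**Lemma 3.3.** *Fix $\theta\in K$ and write $h=h(\theta^\top\mathbf X)$. Let $\rho\in(0,1)$, and suppose that for some $t>0$ the tilt $dQ\propto e^{th}dF$ satisfies $\mathbb E_Q[h]=\rho$. Put*
$$
D=\lambda_\theta(\rho),\qquad a=t(1-\rho),\qquad L=1+a+2D+2\log(2+nD).
$$
*Then $\mathbb P\big(H_n(\theta)\ge(n+1)\rho-1\big)\ge e^{-nD-cL}$.*

*Proof.* Let $\xi=t(h-\rho)$. Then
$$
\frac{dQ}{dF}=e^{\xi+D},\qquad \xi\le a,\qquad \mathbb E_Q[\xi]=0,\qquad \mathbb E_Q[e^{-\xi}]=e^D .
$$
We also write $Q$ for the product measure, and put $\Sigma=\xi_1+\dots+\xi_n$. The probability in question equals
$$
e^{-nD}\,\mathbb E_Q\big[e^{-\Sigma}\mathbf 1(\Sigma\ge-a)\big]. \tag{3.9}
$$

We have $n\mathbb E_Q[\chi(\xi)]=n(e^D-1)\le nDe^D\le e^{L/2}$. By (2.5), $u^2\le eL\chi(u)$ for $u\le L$. Also $|u|^3\le ce^{-L/2}\chi(u)$ for $u\le-L$. It follows that
$$
\sigma^2:=n\mathbb E_Q[\xi^2]\le eLe^{L/2},\qquad n\mathbb E_Q[|\xi|^3]\le L\sigma^2+c .
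$$

Let $b\ge1$ be a sufficiently large absolute constant. If $\sigma\ge bL$, the Berry–Esseen inequality gives
$$
Q(0\le\Sigma\le bL)\ge\frac{bL}{\sigma\sqrt{2\pi e}}-\frac{cL}\sigma\ge\frac1\sigma .
$$
If $\sigma<bL$, apply (2.4) to the variables $1-\xi_i/a$ and use Chebyshev's inequality. This gives
$$
Q(-a\le\Sigma\le6bL)\ge\tfrac1{13}-\tfrac1{36}.
$$
In both cases $Q(-a\le\Sigma\le6bL)\ge e^{-cL}$. The lemma now follows from (3.9). ∎

### Regularity of the rate function

A single function $\lambda_\theta$ can be arbitrarily steep. The next lemma shows that their infimum cannot. Write $\omega(\rho)=\rho/(1-\rho)$.

**Lemma 3.4.** *There is an absolute constant $c_0\ge1$ such that*
$$
\lambda(\rho')+\rho'\le\big(\lambda(\rho)+\rho\big)\Big(\frac{\omega(\rho')}{\omega(\rho)}\Big)^{c_0},\qquad0<\rho<\rho'<1 .
$$

*Proof.* By iteration we may assume that $\omega(\rho')=(1+\varepsilon)\omega(\rho)$ with $\varepsilon\le2^{-13}$. Then $\rho'\le(1+\varepsilon)\rho$. Take $\theta\in K$ and put $Y=\theta^\top\mathbf X$. Take $Q$ with $\mathbb E_Q[h(Y)]\ge\rho$ and $D:=D(Q|F)<\infty$. In view of (2.3) it suffices to prove, with an absolute constant, that
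$$
\lambda(\rho')\le D+c\varepsilon(D+\rho). \tag{3.10}
$$

For a law $Q'$ under which $Y$ has positive mean and finite variance, put
$$
\varrho(Q')=\frac{(\mathbb E_{Q'}[Y])^2}{\mathbb E_{Q'}[Y^2]}=\max_{b>0}\mathbb E_{Q'}[h(bY)].
$$
Since $K$ is a cone, $\varrho(Q')\ge\rho'$ implies $\lambda(\rho')\le D(Q'|F)$. The law $Q$ is of this type, and $r:=\varrho(Q)\ge\rho$. We may therefore assume that $\rho\le r<\rho'$. After rescaling $\theta$ we can write $Y=\mu+Z$, where
$$
\mathbb E_Q[Z]=0,\qquad\mathbb E_Q[Z^2]=1,\qquad\mu=\sqrt{\omega(r)}\ge\sqrt r .
$$

*Choice of a perturbation.* Let $m=2/\sqrt r$ and
$$
g_0=\begin{cases}\mathbf 1(|Z|>m)&\text{if }\mathbb E_Q[Z^2\mathbf 1(|Z|>m)]\ge1/2,\\[1mm] Z\,\mathbf 1(|Z|\le m)/(2m)&\text{otherwise.}\end{cases}
$$
The function $g=g_0-\mathbb E_Q[g_0]$ satisfies $|g|\le1$ and $\mathbb E_Q[g^2]\le r/4$. Put
$$
A=\mathbb E_Q[gZ],\qquad B=\mathbb E_Q[gZ^2],\qquad\kappa=A^2/r,\qquad\eta=2A/\mu-B .
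$$
In the first case $B\ge1/2-r/4\ge1/4$. In the second case $A\ge1/(4m)$, so $\kappa\ge2^{-6}$. Since $|2A/\mu|\le2\sqrt\kappa$, the inequality $\kappa<2^{-8}$ forces $|\eta|\ge1/8$. In particular,
$$
|\eta|<2^{-10}\quad\Longrightarrow\quad\kappa\ge2^{-8}. \tag{3.11}
$$

*Effect on $\varrho$.* For $|s|\le1/2$ let $dQ_s=(1+sg)\,dQ$. Under $Q_s$, the variable $Y$ has mean $\mu+sA$, which is positive since $|A|\le\sqrt r/2$. Its variance is $v_s=1+sB-s^2A^2\in[1/2,3/2]$. Using $1+\mu^{-2}=1/r$, we find
$$
(1+sA/\mu)^2-v_s=\eta s+\kappa s^2 .
$$
Hence the condition
$$
\eta s+\kappa s^2\ge2\varepsilon \tag{3.12}
$$
implies $\omega(\varrho(Q_s))=(\mu+sA)^2/v_s\ge(1+\varepsilon)\mu^2\ge\omega(\rho')$. It therefore implies $\lambda(\rho')\le D(Q_s|F)$.

*Effect on the entropy.* Let $\ell=\log(dQ/dF)$. Since $(1+u)\log(1+u)\le u+u^2$,
$$
D(Q_s|F)-D\le s\,\mathbb E_Q[g\ell]+s^2r. \tag{3.13}
$$
By (2.5), $|g\ell|\le g^2+\min(\ell^2,|\ell|)\le g^2+e\chi(\ell)$. Moreover $\mathbb E_Q[\chi(\ell)]\le D$, because $\mathbb E_Q[e^{-\ell}]\le1$. Thus $|\mathbb E_Q[g\ell]|\le r+eD$.

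If $|\eta|\ge2^{-10}$, take $s=2\varepsilon/\eta$. Then (3.12) holds and $|s|\le2^{11}\varepsilon\le1/4$. Since $r\le2\rho$, (3.13) gives (3.10).

If $|\eta|<2^{-10}$, consider the two roots of $\eta s+\kappa s^2=2\varepsilon$. They have opposite signs. By (3.11), both satisfy $|s|\le|\eta|/\kappa+\sqrt{2\varepsilon/\kappa}\le1/2$. At either root the right-hand side of (3.13) equals
$$
2\varepsilon r/\kappa+s\big(\mathbb E_Q[g\ell]-r\eta/\kappa\big).
$$
For one of the roots the second term is non-positive. The first term is at most $2^{10}\varepsilon\rho$. This proves (3.10). ∎

### Proof of Theorem 3.1

Put $\Delta=1+I/y$ and $\rho_j=(y+j)/(n+j)$. Then
$$
\omega(\rho_j)/\omega(\rho_0)=1+j/y,\qquad n\big(\lambda(\rho_0)+\rho_0\big)=y\Delta .
$$
Lemma 3.4 therefore yields, with $k=d+1$,
$$
n\lambda(\rho_2)\le I+c\Delta,\qquad\text{and}\qquad n\lambda(\rho_{-k})\ge I-c\Delta\quad\text{if }y>k. \tag{3.14}
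$$
Note also that $\Delta\le c\,(\log(2+I)+I/y)$.

For $y\le k$ the upper bound in (3.1) is trivial, since $I\le kI/y$. For $y>k$, the exponent $J=(n-k)\lambda(\rho_{-k})$ of Lemma 3.2 satisfies $I-c\Delta\le J\le I$. This follows from (3.14) and $\lambda(\rho_{-k})\le I/n\le\Delta$. The upper bound is proved.

It remains to prove (3.2), which implies the lower bound in (3.1). By (3.14) we can choose $\theta\in K$ with $n\lambda_\theta(\rho_2)\le I+c\Delta$. Then $h=h(\theta^\top\mathbf X)$ has $\operatorname{ess\,sup}h\ge\rho_2>\rho_1$. Observe that $(n+1)\rho_1-1=y$.

If $\mathbb E[h]\ge\rho_1$, apply (2.4) to independent copies of $(1-h)/(1-\rho_1)$. This gives $\mathbb P(H_n(\theta)\ge y)\ge1/13$.

Otherwise Lemma 3.3 applies with $\rho=\rho_1$. In its notation, monotonicity gives $I\le nD\le I+c\Delta$, and hence $D\le c\Delta$. The definition of $\lambda_\theta$ gives
$$
\lambda_\theta(\rho_2)\ge D+t(\rho_2-\rho_1)=D+\frac a{n+2}.
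$$
Since $n(\lambda_\theta(\rho_2)-D)\le c\Delta$, we obtain $a\le c\Delta$. Therefore $L\le c\,(\Delta+\log(2+I))$, and (3.2) follows. ∎

### Consequences

The universal deviation theorem is immediate from (3.1).

**Corollary 3.5.** *Let $F$ depend on $n$ in an arbitrary way. Let $x_n\to\infty$, $x_n<\sqrt n$ and $I_n=n\lambda(x_n^2/n)$. Then $\mathbb P(T_n\ge x_n)\to0$ if and only if $I_n\to\infty$, and in this case*
$$
\log\mathbb P(T_n\ge x_n)\sim-I_n .
$$

**Remark 3.6.** Relation (1.1) can fail if the probability does not tend to zero. Let $\mathbb P(X+2>u)=1/u$ for $u\ge1$. Then $S_n/(n\log n)\to1$ in probability, and $\gamma_{n,2}^2/n^2$ has a positive $1/2$-stable limit. Hence $T_n/\log n$ converges in distribution to $|N|$ for a non-degenerate centered Gaussian variable $N$.

The exponent $n\lambda(x^2/n)$ doubles when $n$ and $x^2$ are doubled. If (1.1) held for all sequences $x_n\sim z\log n$, $z>0$, we would obtain
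$$
\log\mathbb P(|N|\ge\sqrt2z)=2\log\mathbb P(|N|\ge z),\qquad z>0 .
$$
This is false for small $z$.

Giné et al. [10] proved that tight studentized sums are uniformly sub-Gaussian, and Griffin [12] characterized their tightness. Wang and Zhou [24] derive bounds for all moments from tightness in $\mathbb R^d$. We obtain the following statement for every $d$ and $K$.

**Corollary 3.7.** *For fixed $F$ the following are equivalent.*

1. *The sequence $(T_n)$ is tight.*
2. *$\liminf_{\rho\downarrow0}\lambda(\rho)/\rho>0$.*
3. *$\sup_n\mathbb E[\exp(\varepsilon T_n^2)]<\infty$ for some $\varepsilon>0$.*

*Proof.* If 2 fails, there are $\rho_j\to0$ and integers $n_j$ with $n_j\rho_j\to\infty$ and $n_j\lambda(\rho_j)\to0$. By (3.1), $\mathbb P(T_{n_j}^2\ge n_j\rho_j)$ is bounded away from zero, so 1 fails.

If 2 holds, monotonicity gives $\lambda(\rho)\ge b\rho$ on $(0,1)$ for some $b>0$. Then (3.1) yields $\mathbb P(T_n^2\ge y)\le e^{-by/2}$ for all large $y$, uniformly in $n>y$. Since $T_n^2\le n$, statement 3 follows. Clearly 3 implies 1. ∎

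## 4. The law of the iterated logarithm

Self-normalized laws of the iterated logarithm go back to Griffin and Kuelbs [13]. Shao [23] found the constant in domains of attraction of stable laws, and Jing et al. [16] treated the centered Feller class. Giné and Mason [11] showed that tightness of the studentized sums makes the upper limit finite. The following theorem needs no assumption on $F$.

**Theorem 4.1.** *Put $\tau(s)=e^s\lambda(e^{-s})$ and, with $\inf\emptyset=\infty$,*
$$
\Lambda=\inf\Big\{b>0:\ \int_1^\infty s^{-b\,\tau(s)}\,ds<\infty\Big\}\in[0,\infty].
$$
*Then*
$$
\limsup_{n\to\infty}\frac{T_n^2}{\log\log n}=\Lambda\qquad\text{a.s.}
$$

In particular, if $\lambda(\rho)/\rho\to\tau\in[0,\infty]$ as $\rho\downarrow0$, then $\Lambda=1/\tau$. We start with a maximal inequality.

**Lemma 4.2.** *For $m\le m'$ and $x>0$,*
$$
\mathbb P\Big(\max_{m\le n\le m'}\frac mnT_n\ge x+2\Big)\le\frac43\,\mathbb P(T_m\ge x).
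$$

*Proof.* Let $A_n$ be the event that $n$ is the last index in $[m,m']$ with $(m/n)T_n\ge x+2$. It is invariant under permutations of $\mathbf X_1,\dots,\mathbf X_n$. On $A_n$ choose $\theta\in K$ such that the numbers $u_i=\theta^\top\mathbf X_i$ satisfy $\sum_{i\le n}u_i^2=1$ and $\sum_{i\le n}u_i=T_n$.

Now permute these $n$ observations uniformly at random. The sum of the first $m$ permuted $u_i$ has mean $(m/n)T_n$ and variance at most $1$. It is therefore at least $x$ with probability at least $3/4$. The sum of their squares is at most $1$, so in this case $T_m\ge x$ for the permuted sample. By exchangeability, $\mathbb P(A_n,\,T_m\ge x)\ge\frac34\mathbb P(A_n)$. Now sum over $n$. ∎

*Proof of Theorem 4.1.* Fix $\varepsilon\in(0,1/3)$. For $b>0$ write $I(s)=b\,\tau(s)\log s$.

*The upper bound.* Let $b>\Lambda$. By Fubini's theorem there is a progression $s_j=s_0+j\varepsilon>1$ with $\sum_je^{-I(s_j)}<\infty$. Put
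$$
n_j=\lceil(1+\varepsilon)\,b\,e^{s_j}\log s_j\rceil,\qquad y_j=n_je^{-s_j}.
$$
Then $n_{j+1}/n_j\to e^\varepsilon$ and $y_j\sim(1+\varepsilon)b\log\log n_j$. Moreover,
$$
n_j\lambda(y_j/n_j)\ge(1+\varepsilon)I(s_j)\to\infty .
$$
By Theorem 3.1, $\mathbb P(T_{n_j}^2\ge y_j)\le e^{-I(s_j)}$ for large $j$. Lemma 4.2 on $[n_j,n_{j+1}]$ and the Borel–Cantelli lemma bound the upper limit by $e^{2\varepsilon}(1+\varepsilon)b$. Let $\varepsilon\downarrow0$ and $b\downarrow\Lambda$.

*The lower bound.* Let $0<b<\Lambda$. Let $g$ be a constant, chosen below in terms of $\varepsilon$, and let $s_*$ be arbitrarily large. Since $\int_{s_*}^\infty e^{-I(s)}ds=\infty$, there are finite sets $\mathcal S\subset[s_*,\infty)$, whose points have integer differences, for which $\sum_{s\in\mathcal S}e^{-I(s)}$ is arbitrarily large.

We thin out such a set. Select a remaining point $s$ with the smallest value of $I$, and remove all remaining $s'$ with $|s'-s|\le g+I(s')$, including $s$ itself. Repeat until no point is left. A point $s'$ removed together with $s$ satisfies
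$$
e^{-I(s')}\le e^{-(1-\varepsilon)I(s)}\,e^{-\varepsilon(|s'-s|-g)} .
$$
Denote the selected points by $s_1<s_2<\cdots$ and put $I_j=I(s_j)$. Then, for a constant $C(\varepsilon,g)$,
$$
s_j-s_{j-1}>g+I_j,\qquad \sum_{s\in\mathcal S}e^{-I(s)}\le C(\varepsilon,g)\sum_je^{-(1-\varepsilon)I_j}. \tag{4.1}
$$

Now put
$$
n_j=\lfloor(1-2\varepsilon)\,b\,e^{s_j}\log s_j\rfloor,\qquad y_j=n_je^{-s_j},\qquad N_j=n_1+\dots+n_j .
$$
We have $n_j\lambda(y_j/n_j)\le(1-2\varepsilon)I_j$, and all $y_j$ are large if $s_*$ is large. By (3.2) there are $\theta_j\in K$ and $\delta=\delta(\varepsilon,d)\in(0,1)$ such that the independent events
$$
A_j=\{H_{N_j}(\theta_j)-H_{N_{j-1}}(\theta_j)\ge y_j\}
$$
satisfy $\mathbb P(A_j)\ge\delta e^{-(1-\varepsilon)I_j}$. By (4.1) we can choose $\mathcal S$ such that $\mathbb P(\bigcup_jA_j)\ge1/2$.

It remains to control the observations preceding the $j$th block. By (2.2), (2.3) and the lower bound for $\mathbb P(A_j)$, there is a law $Q_j$ with
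$$
\mathbb E_{Q_j}[h(\theta_j^\top\mathbf X)]\ge0,\qquad n_jD(Q_j|F)\le I_j+\log(1/\delta).
$$
By (4.1), $N_{j-1}/n_j\le2\sum_{i<j}e^{s_i-s_j}\le4e^{-g-I_j}$. Choose $g$ such that $4e^{-g}(1+\log(1/\delta))\le1/338$. Then
$$
N_{j-1}\le n_j,\qquad N_{j-1}D(Q_j|F)\le1/338 .
$$
By Pinsker's inequality, the probabilities of any event under the $N_{j-1}$-fold products of $F$ and $Q_j$ differ by at most $1/26$. Under the product of $Q_j$, the event $B_j=\{H_{N_{j-1}}(\theta_j)\ge-1\}$ has probability at least $1/13$, by (2.4). Hence $\mathbb P(B_j)\ge1/26$.

The event $B_j$ is independent of $(A_i)_{i\ge j}$. Decomposing according to the last $A_j$ that occurs, we obtain
$$
\mathbb P\Big(\bigcup_j(A_j\cap B_j)\Big)\ge\frac1{26}\,\mathbb P\Big(\bigcup_jA_j\Big)\ge\frac1{52}.
$$
For large $s_*$, on $A_j\cap B_j$ we have $T_{N_j}^2\ge y_j-1\ge(1-3\varepsilon)\,b\log\log N_j$. Since $s_*$ is arbitrary, the upper limit is at least $(1-3\varepsilon)b$ with probability at least $1/52$. By the Hewitt–Savage zero-one law this holds a.s. Let $\varepsilon\downarrow0$ and $b\uparrow\Lambda$. ∎

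## 5. Application to regularly varying stationary time series

Let $(X_t)$ be a real-valued stationary sequence and $\alpha\in(0,2)\setminus\{1\}$. We assume that there are block lengths $r_n$, integers $k_n\to\infty$ and constants $a_n>0$ such that
$$
\big(\mathbb E[e^{izS_{r_n}/a_n}]\big)^{k_n}\to\exp\Big(\int\big(e^{izu}-1-izu\,\mathbf 1_{(1,2)}(\alpha)\big)\,\mu_\alpha(du)\Big),\qquad z\in\mathbb R, \tag{5.1}
$$
where
$$
\mu_\alpha(du)=\alpha\big(c_+\mathbf 1(u>0)+c_-\mathbf 1(u<0)\big)|u|^{-\alpha-1}\,du .
$$
This relation holds for the regularly varying sequences of Matsui et al. [22], with $k_n=[n/r_n]$. It follows from their Theorem 2.1, since their mixing condition allows one to replace the blocks by independent copies. In their setting $c_\pm=\mathbb E[W_\pm^\alpha]$, where $W$ is the sum of the spectral cluster process. As we study the right tail, we assume $c_+>0$.

Define
$$
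\psi(t)=\int\big(e^{th(u)}-1-2tu\,\mathbf 1_{(1,2)}(\alpha)\big)\,\mu_\alpha(du),\qquad t\ge0 .
$$
This function is strictly convex, differentiable on $(0,\infty)$, and $\psi(0)=0$. The substitution $v=\sqrt t\,u$ shows that
$$
t^{-\alpha/2}\psi(t)\to\int(e^{-v^2}-1)\,\mu_\alpha(dv)<0,\qquad t\downarrow0 .
$$
Since $c_+>0$, we also have $\psi(t)\to\infty$ as $t\to\infty$. Hence $\psi$ has a unique positive zero $\tau_\alpha$. It depends only on $\alpha$ and $c_-/c_+$, and it is the constant found by Shao [23] for iid sequences.

We studentize block sums separated by gaps of length $l_n$, as Chen et al. [3] did under moments of order larger than two. Put
$$
B_j=\sum_{t=1}^{r_n}X_{(j-1)(r_n+l_n)+t},\qquad \widetilde T_n=\frac{\sum_{j=1}^{N_n}B_j}{\big(\sum_{j=1}^{N_n}B_j^2\big)^{1/2}} .
$$
Let $\beta_l$ be the total variation distance between the joint law of $\big((X_t)_{t\le0},(X_t)_{t>l}\big)$ and the product of its two marginals.

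**Theorem 5.1.** *Assume (5.1) with $c_+>0$. Let $x_n\to\infty$, $N_n\sim k_nx_n^2$ and $x_n^{-2}\log(N_n\beta_{l_n})\to-\infty$. Then*
$$
x_n^{-2}\log\mathbb P(\widetilde T_n\ge x_n)\to-\tau_\alpha .
$$

*Proof.* The law of $(B_j)_{j\le N_n}$ is within total variation distance $N_n\beta_{l_n}$ of the law of independent copies. We may therefore assume that the blocks are independent. Put
$$
Y_n=S_{r_n}/a_n,\qquad m_n=N_n/x_n^2\sim k_n,\qquad \Psi_n(v,w)=m_n\log\mathbb E\big[e^{vY_n-wY_n^2}\big].
$$
By Theorem 3.1, applied to the law of $Y_n$, it suffices to show that
$$
\inf_{b>0}\,\sup_{t\ge0}\big\{t-\Psi_n(2tb,tb^2)\big\}\to\tau_\alpha. \tag{5.2}
$$

We use the convergence criterion for iid arrays; see Kallenberg [18, Chapter 15]. By (5.1), the measures $k_n\mathbb P(Y_n\in\cdot)$ converge weakly to $\mu_\alpha$ outside every interval around zero. Moreover, the truncated first and second moments, multiplied by $k_n$, converge to the corresponding characteristics of the limit law.

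Suppose that $(v_n,w_n)\to(v,w)$ with $w_n>0$ and $v_n^2=O(w_n)$. The functions $e^{v_nu-w_nu^2}$ are then uniformly bounded, and they converge locally uniformly with all derivatives. A Taylor expansion at zero gives
$$
\Psi_n(v_n,w_n)\to\Psi(v,w):=\int\big(e^{vu-wu^2}-1-vu\,\mathbf 1_{(1,2)}(\alpha)\big)\,\mu_\alpha(du).
$$
By homogeneity, $\Psi(2tb,tb^2)=b^\alpha\psi(t)$.

Choose $b$ such that $b^\alpha\psi'(\tau_\alpha)=1$. The concave functions $t-\Psi_n(2tb,tb^2)$ converge to $t-b^\alpha\psi(t)$. This limit has its unique maximum at $t=\tau_\alpha$, with value $\tau_\alpha$. Hence the suprema converge to $\tau_\alpha$, and the upper limit in (5.2) is at most $\tau_\alpha$.

For the lower limit, consider any subsequence and any $b_n>0$. Passing to a further subsequence, we may assume that $b_n\to b\in[0,\infty]$. If $b<\infty$, the choice $t=\tau_\alpha$ gives the limit $\tau_\alpha-b^\alpha\psi(\tau_\alpha)=\tau_\alpha$. If $b=\infty$, the choice $t=w/b_n^2$ gives the limit $-\Psi(0,w)=w^{\alpha/2}|\Psi(0,1)|$, which exceeds $\tau_\alpha$ for large $w$. This proves (5.2). ∎

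**Remark 5.2.** Suppose that $\beta_l$ decays geometrically, $l_n=r_n$ and $\log k_n=o(r_n)$. Then the theorem covers all $x_n\to\infty$ with $x_n^2=o(r_n)$.

Extremal clustering enters the limit only through the ratio $\mathbb E[W_-^\alpha]/\mathbb E[W_+^\alpha]$. No higher moment of the cluster sums is required. This is in contrast to $S_n/\gamma_{n,2}$, whose limit can have infinite moments, as shown in [22].
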